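\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\textbf{A short proof of the Hurst regularity of\\ ergodic means of fractional SDEs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an SDE with contractive drift and additive fractional noise. Haress and Richard proved that the time average of the squared distance between the solutions with Hurst parameters $H$ and $H'$ is almost surely at most $\CC|H-H'|^\beta$, for any $\beta<1$ and uniformly in time. We give a short proof of this theorem, which yields the optimal bound $\CC|H-H'|^2$. The same bound holds for the Euler scheme, with a constant independent of the time step. The long time estimates of Haress and Richard on the noise and on the solutions are also recovered, with Lipschitz dependence on $H$.

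The proof takes the supremum over the Hurst parameters before averaging in time. What remains is the average of one stationary sequence, which a classical maximal inequality controls without any information on correlations.
\end{abstract}

\medskip

\noindent\textbf{MSC2020 subject classification: }60G22, 60H10, 37A30.

\section{Introduction}

Let $W$ be a two-sided Brownian motion in $\R^d$. The formula of Mandelbrot and Van Ness \cite{MVN},
\begin{align}\label{eq:fBm}
B_t^H=\int_\R g_t(H,s)\diff W_s,\qquad
g_t(H,s)=\frac{(t-s)_+^{H-\frac12}-(-s)_+^{H-\frac12}}{\Gamma(H+\frac12)},
\end{align}
builds from $W$ a fractional Brownian motion (fBm) for every Hurst parameter $H\in(0,1)$. One can thus ask how much the paths of a model driven by $B^H$ move when $H$ is changed. Over a bounded time interval the answer is well understood: in \cite{PLV}, the field $B$ is shown to have a version that is continuous in $(t,H)$, and we always use this version; in \cite{StoevTaqqu,KN,BDR}, its derivatives with respect to $H$ are constructed and studied; and in \cite{RT}, Lipschitz estimates in $H$ are obtained for functionals of fractional stochastic differential equations (SDEs). A survey is given in \cite{KNP}.

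\medskip

The study of unbounded time intervals is due to Haress and Richard \cite{HR}. They consider
\begin{align}\label{eq:SDE}
Y_t^H=Y_0+\int_0^t b(Y_s^H)\diff s+B_t^H,
\end{align}
where $Y_0$ does not depend on $H$ and, for some $\kappa,K>0$ and all $x,y\in\R^d$,
\begin{align}\label{eq:drift}
\langle b(x)-b(y),x-y\rangle\le-\kappa|x-y|^2,\qquad |b(x)-b(y)|\le K|x-y|.
\end{align}
Their main theorem \cite[Theorem 4.6]{HR} is the following. Given a compact set $\HH\subset(0,1)$, $\beta\in(0,1)$ and $p\ge1$, there is a random variable $\CC\in L^p$ such that almost surely
\begin{align}\label{eq:HR}
\forall t\ge0,\ \forall H,H'\in\HH,\quad
\frac1{t+1}\int_0^{t+1}|Y_s^H-Y_s^{H'}|^2\diff s\le\CC\,|H-H'|^\beta.
\end{align}
Their proof, the only one we know of, compares $Y^H$ with the stationary fractional Ornstein--Uhlenbeck process. It estimates the decay of the covariance between two such processes with different Hurst parameters. A combinatorial expansion of Gaussian moments turns this into a rate of decay for all moments of the centred ergodic means. That rate is then used in a three-parameter Garsia--Rodemich--Rumsey inequality.

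\medskip

We show that none of these steps is needed. In Theorem \ref{thm:main} we obtain \eqref{eq:HR} with $\beta=2$ and with a variable $\CC$ that has moments of all orders. Since $|H-H'|<1$, this contains the original statement, and no larger exponent is possible (Remark \ref{rk:optimal}).

The idea is to get rid of the Hurst parameters first. Let $\xi_k$ be the Lipschitz constant, with respect to $H\in\HH$, of the increments of $B^H$ over $[k,k+1]$. Because the drift is contractive, a deterministic argument gives
\begin{align*}
\frac1N\int_0^N|Y_s^H-Y_s^{H'}|^2\diff s\le C\,|H-H'|^2\,\frac1N\sum_{k=0}^{N-1}\xi_k^2 .
\end{align*}
The sequence $(\xi_k)$ is stationary, and expanding \eqref{eq:fBm} as a power series in $H$ shows that $\xi_0$ has moments of all orders. We only need the averages on the right to be bounded, not to converge at some rate, and for this stationarity is enough.

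The individual tools are classical. The maximal inequality goes back to Wiener \cite{Wiener}, and we reproduce Garsia's proof \cite{Garsia}, which takes a few lines. The coefficients of the power series are, up to factorials, the derivative fields of \cite{StoevTaqqu,KN,BDR}; the stationarity of their increments and Taylor remainders at $H=\frac12$ are studied in \cite[Section 4]{BDR}. Subtracting the noise on each unit interval is a standard way to bound a dissipative equation, see for instance \cite[Lemma 4.1]{YuZha}. For a fixed $H$, the shift invariance of the noise underlies the ergodic results of \cite{GKN,NT}. Our contribution is to apply these tools to the Lipschitz constants $\xi_k$. Apart from elementary facts, the only result used without proof is Kolmogorov's continuity theorem in one parameter.

\paragraph{Statistical applications.}
The motivation for \eqref{eq:HR} comes from \cite{HRstat}, where $H$ is estimated by fitting the empirical measure of an Euler scheme to that of the data. This requires the discrete version \cite[Theorem 5.2]{HR} of \eqref{eq:HR}. Theorem \ref{thm:euler} gives that version with exponent $2$. It follows that the empirical measure of the scheme is Lipschitz in $H$ for the $2$-Wasserstein distance, with a random constant that depends neither on the time step nor on the number of steps.

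\paragraph{Organisation of the paper.}
Section \ref{sec:noise} deals with the sequence $(\xi_k)$ and its averages. The proof of the main theorem is completed in Section \ref{sec:SDE}, and Section \ref{sec:euler} adapts it to the Euler scheme. Appendix \ref{app}, which is not needed for these results, derives the three remaining theorems of \cite{HR} from the same estimates.

\paragraph{Notations.}
Replacing $\HH$ by its convex hull, we assume throughout that $\HH=[c-\rho,c+\rho]\subset(0,1)$. Deterministic constants are written $C$ and random ones $\CC$. Their values may vary, but they never depend on time, on summation indices or on $H,H'\in\HH$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$. For a path $f$, an interval $I$ and $\alpha\in[0,1)$, we set
\begin{align*}
[f]_{\alpha,I}=\sup_{s,t\in I,\ s\ne t}\frac{|f_t-f_s|}{|t-s|^\alpha},\qquad \osc_I f=[f]_{0,I}.
\end{align*}
Finally, $u_+^z=0$ for $u\le0$ and any $z\in\mathbb{C}$, and an empty supremum is $0$.

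\section{Bounds on the increments of $B$ over unit intervals}\label{sec:noise}

For $k\in\N=\{0,1,\dots\}$, define
\begin{align}\label{eq:xi}
\xi_k=\sup_{H,H'\in\HH,\ H\ne H'}\frac{\osc_{[k,k+1]}(B^H-B^{H'})}{|H-H'|}.
\end{align}
By continuity of $B$, all the suprema involved can be restricted to countable sets, so $\xi_k$ is measurable.

\subsection{Stationarity and moments}

We use Kolmogorov's theorem in the following form (see \cite[Theorem I.2.1]{RY} and its proof). Let $0\le\alpha<h\le1$ and $p\ge1$. A centred Gaussian process $(X_t)_{t\in[0,1]}$ in $\R^d$ such that $\EE|X_t-X_s|^2\le\sigma^2|t-s|^{2h}$ has a continuous version, and
\begin{align}\label{eq:kolmogorov}
\big\|[X]_{\alpha,[0,1]}\big\|_p\le C(\alpha,h,p,d)\,\sigma .
\end{align}
Outside the appendix, only $\alpha=0$ is needed.

\begin{proposition}\label{prop:xi}
The sequence $(\xi_k)_{k\in\N}$ is stationary, and $\xi_0$ has moments of all orders.
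\end{proposition}

\begin{proof}
For fixed $t$ and $s$, the kernel $g_t(z,s)$ in \eqref{eq:fBm} is an entire function of $z$. For $t>0$ and $u\ge0$, it satisfies
\begin{align}\label{eq:kernel}
g_{u+t}(z,s)-g_u(z,s)=g_t(z,s-u),\qquad g_t(z,ts)=t^{z-\frac12}g_1(z,s).
\end{align}

\paragraph{Step 1: Stationarity.}
By the first identity in \eqref{eq:kernel}, the centred Gaussian fields $(B_{1+t}^H-B_1^H)_{t,H}$ and $(B_t^H)_{t,H}$ have the same covariance, hence the same law. Replacing the second field by the first one in \eqref{eq:xi} turns $(\xi_k)_{k\in\N}$ into $(\xi_{k+1})_{k\in\N}$.

\paragraph{Step 2: The kernel on a complex disc.}
Fix $r>\rho$ such that $0<c-r$ and $c+r<1$. Uniformly in $|z-c|\le r$, we have
\begin{align*}
|g_1(z,s)|\le C\begin{cases}
0&\text{if } s>1,\\
|1-s|^{c-r-\frac12}+|s|^{c-r-\frac12}&\text{if } 0<|s|<1,\\
|s|^{c+r-\frac32}&\text{if } s<-1,
\end{cases}
\end{align*}
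where the last case is the mean value inequality. The right-hand side is square integrable. The second identity in \eqref{eq:kernel} therefore gives
\begin{align}\label{eq:L2}
\sup_{|z-c|\le r}\int_\R|g_t(z,s)|^2\diff s\le C\big(t^{2(c-r)}\vee t^{2(c+r)}\big).
\end{align}

\paragraph{Step 3: Taylor coefficients.}
Write $g_t(z,s)=\sum_{n\ge0}(z-c)^n g_{n,t}(s)$ and set $X_t^n=\int_\R g_{n,t}(s)\diff W_s$. The coefficients are real, and Cauchy's formula and Jensen's inequality give
\begin{align*}
|g_{n,t}(s)|^2\le\frac{r^{-2n}}{2\pi}\int_0^{2\pi}|g_t(c+re^{i\varphi},s)|^2\diff\varphi .
\end{align*}
We integrate this in $s$ and use \eqref{eq:L2}. Since the first identity in \eqref{eq:kernel} holds for each coefficient, we find that $X^n$ is well defined and that
\begin{align*}
\EE|X_{u+t}^n-X_u^n|^2=d\int_\R|g_{n,t}(s)|^2\diff s\le Cr^{-2n}\big(t^{2(c-r)}\vee t^{2(c+r)}\big).
\end{align*}
For $u\ge0$ and $T\ge1$, apply \eqref{eq:kolmogorov} to $(X^n_{u+Tt})_{t\in[0,1]}$, with $h=c-r$ and $\sigma=Cr^{-n}T^{c+r}$. We obtain a continuous version of $X^n$ such that, for $0\le\alpha<c-r$ and $p\ge1$,
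\begin{align}\label{eq:Xn}
\big\|[X^n]_{\alpha,[u,u+T]}\big\|_p\le Cr^{-n}\,T^{c+r-\alpha}.
\end{align}

\paragraph{Step 4: Conclusion.}
We claim that almost surely, for all $t\ge0$ and $H\in\HH$,
\begin{align}\label{eq:series}
B_t^H=\sum_{n\ge0}(H-c)^nX_t^n .
\end{align}
Indeed, $X_0^n=0$ and $\rho<r$, so by \eqref{eq:Xn} the series almost surely converges uniformly on every set $[0,T]\times\HH$. For fixed $(t,H)$, its sum is $B_t^H$ almost surely, because the Taylor series of the kernel converges in $L^2(\R)$ by Step 3. Both sides are continuous, and the claim follows.

Finally, $|(H-c)^n-(H'-c)^n|\le n\rho^{n-1}|H-H'|$ on $\HH$, so that
\begin{align*}
\|\xi_0\|_p\le\sum_{n\ge1}n\rho^{n-1}\big\|\osc_{[0,1]}X^n\big\|_p\le C\sum_{n\ge1}n\rho^{n-1}r^{-n}<\infty .
\end{align*}
\end{proof}

\subsection{A maximal inequality}

The next lemma is a form of the maximal ergodic inequality \cite{Wiener}, and the proof is that of \cite{Garsia}.

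\begin{lemma}\label{lem:max}
Let $(\zeta_k)_{k\in\N}$ be a stationary sequence of nonnegative random variables with moments of all orders. Then $\zeta^*=\sup_{N\ge1}\frac1N\sum_{k=0}^{N-1}\zeta_k$ has moments of all orders.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and $N\ge1$. The nonnegative integrable variables
\begin{align*}
m=\max_{0\le n\le N}\sum_{k=0}^{n-1}(\zeta_k-\lambda),\qquad
m'=\max_{0\le n\le N}\sum_{k=1}^{n}(\zeta_k-\lambda)
\end{align*}
have the same law. If $m>0$, the first maximum is attained at some $n\ge1$, and so $m\le\zeta_0-\lambda+m'$. Hence in all cases $m+\lambda\mathbf{1}_{\{m>0\}}\le\zeta_0+m'$. Taking expectations gives $\lambda\PP(m>0)\le\EE\zeta_0$, and letting $N\to\infty$ gives $\lambda\PP(\zeta^*>\lambda)\le\EE\zeta_0$.

Now let $p\ge1$. By Jensen's inequality, $(\zeta^*)^p\le(\zeta^p)^*$. The bound above, applied to $(\zeta_k^p)$ and $\lambda^p$, thus yields $\PP(\zeta^*>\lambda)\le\lambda^{-p}\EE\zeta_0^p$. As $p$ is arbitrary, the lemma follows.
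\end{proof}

\section{Regularity of ergodic fractional SDEs}\label{sec:SDE}

\subsection{A pathwise estimate}

Equation \eqref{eq:SDE} is solved path by path, and the following lemma is deterministic. From now on, $\theta=e^{-\kappa/2}$.

\begin{lemma}\label{lem:ode}
Assume \eqref{eq:drift}. Let $f,\tilde f:\R_+\to\R^d$ be continuous and vanish at $0$, and let
\begin{align*}
y_t=y_0+\int_0^tb(y_s)\diff s+f_t,\qquad \tilde y_t=y_0+\int_0^tb(\tilde y_s)\diff s+\tilde f_t .
\end{align*}
There is a constant $C=C(\kappa,K)$ such that for all $k\in\N$ and $t\in[k,k+1]$,
\begin{align*}
|y_t-\tilde y_t|\le C\sum_{j=0}^k\theta^{k-j}\osc_{[j,j+1]}(f-\tilde f).
\end{align*}
\end{lemma}

\begin{proof}
Put $D=y-\tilde y$, $w=f-\tilde f$ and $\omega_k=\osc_{[k,k+1]}w$. On $[k,k+1]$, the path $Z_t=D_t-(w_t-w_k)$ has derivative $b(y_t)-b(\tilde y_t)$, and $|y_t-(\tilde y_t+Z_t)|\le\omega_k$. By \eqref{eq:drift},
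\begin{align*}
\frac{\diff}{\diff t}|Z_t|^2
&=2\langle Z_t,b(\tilde y_t+Z_t)-b(\tilde y_t)\rangle+2\langle Z_t,b(y_t)-b(\tilde y_t+Z_t)\rangle\\
&\le-2\kappa|Z_t|^2+2K\omega_k|Z_t|\le-\kappa|Z_t|^2+\frac{K^2}{\kappa}\omega_k^2 .
\end{align*}
Since $Z_k=D_k$, integration gives $|Z_t|^2\le e^{-\kappa(t-k)}|D_k|^2+(K\omega_k/\kappa)^2$. Therefore
\begin{align*}
|D_t|\le\theta^{t-k}|D_k|+(1+K/\kappa)\,\omega_k,\qquad t\in[k,k+1].
\end{align*}
As $D_0=0$, induction gives $|D_k|\le(1+K/\kappa)\sum_{j<k}\theta^{k-1-j}\omega_j$. The lemma follows with $C=(1+K/\kappa)/\theta$.
\end{proof}

\subsection{Regularity of ergodic means}

The case $q=2$ of the next theorem implies \eqref{eq:HR}.

\begin{theorem}\label{thm:main}
Let $\HH\subset(0,1)$ be compact and let $q\ge1$. Assume \eqref{eq:drift} and let $Y^H$ solve \eqref{eq:SDE}. There is a random variable $\CC$ with moments of all orders such that almost surely, for all $t\ge0$ and $H,H'\in\HH$,
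\begin{align*}
\frac1{t+1}\int_0^{t+1}|Y_s^H-Y_s^{H'}|^q\diff s\le\CC\,|H-H'|^q .
\end{align*}
\end{theorem}

\begin{proof}
Let $\eta_k=\sum_{j=0}^k\theta^{k-j}\xi_j$. By Lemma \ref{lem:ode} and \eqref{eq:xi},
\begin{align*}
|Y_s^H-Y_s^{H'}|\le C\eta_k|H-H'|\qquad\text{for all } s\in[k,k+1]\text{ and }H,H'\in\HH .
\end{align*}
Jensen's inequality gives $\eta_k^q\le(1-\theta)^{1-q}\sum_{j=0}^k\theta^{k-j}\xi_j^q$. Summing over $k$, we get
\begin{align}\label{eq:A}
A_q:=\sup_{N\ge1}\frac1N\sum_{k=0}^{N-1}\eta_k^q\le(1-\theta)^{-q}\sup_{N\ge1}\frac1N\sum_{j=0}^{N-1}\xi_j^q .
\end{align}
By Proposition \ref{prop:xi} and Lemma \ref{lem:max}, $A_q$ has moments of all orders. With $N=\lceil t+1\rceil\le2(t+1)$, we conclude that
\begin{align*}
\frac1{t+1}\int_0^{t+1}|Y_s^H-Y_s^{H'}|^q\diff s\le\frac2N\int_0^N|Y_s^H-Y_s^{H'}|^q\diff s\le CA_q|H-H'|^q .
\end{align*}
\end{proof}

\begin{remark}\label{rk:optimal}
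When $\HH$ is an interval with $\rho>0$, the power of $|H-H'|$ cannot be increased, even for $t=0$. Indeed, \eqref{eq:SDE} and \eqref{eq:drift} imply
\begin{align*}
\|B^H-B^c\|_{L^q(0,1)}\le(1+K)\|Y^H-Y^c\|_{L^q(0,1)}.
\end{align*}
By \eqref{eq:series}, $(B^H-B^c)/(H-c)$ converges to $X^1$ uniformly on $[0,1]$ as $H\to c$. This continuous path is almost surely nonzero, because $g_{1,1}\ne0$ in $L^2(\R)$ and so $X_1^1$ is a nondegenerate Gaussian vector.
\end{remark}

\section{Regularity of discrete-time fractional SDEs}\label{sec:euler}

The Euler scheme for \eqref{eq:SDE} with step $\gamma>0$ starts from a point $M_0$ that does not depend on $H$, and is given by
\begin{align}\label{eq:euler}
M_{t+\gamma}^H=M_t^H+\gamma\,b(M_t^H)+B_{t+\gamma}^H-B_t^H,\qquad t\in\gamma\N .
\end{align}
It is controlled by the same variable $A_q$. The steps allowed in \cite[Theorem 5.2]{HR} satisfy $\gamma<1\wedge\frac{\kappa}{2K^2}$, so that theorem is contained in the case $q=2$ of the following one.

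\begin{theorem}\label{thm:euler}
Let $\HH\subset(0,1)$ be compact, let $q\ge1$ and assume \eqref{eq:drift}. There is a random variable $\CC$ with moments of all orders such that almost surely, for all $0<\gamma\le1\wedge\frac{\kappa}{K^2}$, $N\ge1$ and $H,H'\in\HH$,
\begin{align*}
\frac1N\sum_{i=1}^N|M_{i\gamma}^H-M_{i\gamma}^{H'}|^q\le\CC\,|H-H'|^q .
\end{align*}
\end{theorem}

\begin{proof}
Put $D=M^H-M^{H'}$ and $w=B^H-B^{H'}$.

\paragraph{Step 1: Contraction.}
Note that $\kappa\le K$, so $\kappa\gamma\le1$. For $x,z\in\R^d$, \eqref{eq:drift} and $K^2\gamma\le\kappa$ give
\begin{align*}
\big|z+\gamma\big(b(x+z)-b(x)\big)\big|^2\le(1-2\kappa\gamma+K^2\gamma^2)|z|^2\le(1-\kappa\gamma/2)^2|z|^2 .
\end{align*}
Let $u\le v$ be in $\gamma\N$ and set $Z_t=D_t-(w_t-w_u)$. By \eqref{eq:euler}, $Z_{t+\gamma}=Z_t+\gamma(b(M_t^H)-b(M_t^{H'}))$. Adding and subtracting $\gamma b(M_t^{H'}+Z_t)$, we get for $t\in\gamma\N\cap[u,v)$ that
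\begin{align*}
|Z_{t+\gamma}|\le(1-\kappa\gamma/2)|Z_t|+\gamma K\osc_{[u,v]}w .
\end{align*}
Since $1-\kappa\gamma/2\le\theta^\gamma$, iteration yields
\begin{align}\label{eq:step}
|D_v|\le\theta^{v-u}|D_u|+(1+2K/\kappa)\osc_{[u,v]}w .
\end{align}

\paragraph{Step 2: Pathwise estimate.}
Let $t\in\gamma\N\cap[k,k+1)$. For $j\le k$, let $u_j$ be the first point of $\gamma\N$ in $[j,j+1)$, which exists since $\gamma\le1$, and let $u_{k+1}=t$. Then $[u_j,u_{j+1}]\subset[j,j+2]$ and $t-u_{j+1}\ge k-j-2$. Starting from $D_0=0$ and using \eqref{eq:step} on each of these intervals, we obtain
\begin{align*}
|D_t|\le C\sum_{j=0}^k\theta^{k-j-2}(\xi_j+\xi_{j+1})\,|H-H'|\le C\eta_{k+1}|H-H'|,
\end{align*}
where $C$ depends only on $\kappa$ and $K$.

\paragraph{Step 3: Conclusion.}
The points $\gamma,\dots,N\gamma$ lie in $[0,n)$, where $n=\lfloor N\gamma\rfloor+1$. Each interval $[k,k+1)$ contains at most $\ell=N\wedge(2/\gamma)$ of them, and $n\ell\le N\gamma\ell+\ell\le3N$. Hence, with $A_q$ as in \eqref{eq:A},
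\begin{align*}
\frac1N\sum_{i=1}^N|D_{i\gamma}|^q\le C|H-H'|^q\,\frac3n\sum_{k=0}^{n-1}\eta_{k+1}^q\le CA_q|H-H'|^q .
\end{align*}
\end{proof}

\appendix

\section{Joint time and Hurst regularity on the half-line}\label{app}

We now prove versions of Theorems 3.1, 3.4 and 4.3 of \cite{HR} that are Lipschitz in $H$. For the fBm, this improvement is mentioned as a possibility in \cite[Remark 3.2]{HR}.

Fix $\alpha\in(0,\min\HH)$ and $\delta>0$. In the proof of Proposition \ref{prop:xi}, take $r$ so close to $\rho$ that $\alpha<c-r$ and $c+r<\max\HH+\delta$. For a compact interval $I\subset\R_+$ of length $T\ge1$, set
\begin{align*}
S(I)=[X^0]_{\alpha,I}+\sum_{n\ge1}n\rho^{n-1}[X^n]_{\alpha,I}.
\end{align*}
By \eqref{eq:series} and \eqref{eq:Xn}, for all $H,H'\in\HH$ and $p\ge1$,
\begin{align}\label{eq:S}
[B^H]_{\alpha,I}\le S(I),\quad [B^H-B^{H'}]_{\alpha,I}\le S(I)|H-H'|,\quad \|S(I)\|_p\le CT^{c+r-\alpha}.
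\end{align}

\subsection{Simple and rectangular increments of the fBm}

\begin{theorem}\label{thm:fBm}
There is a random variable $\CC$ with moments of all orders such that almost surely, for all $t'\ge t\ge0$ and $H,H'\in\HH$,
\begin{align*}
|B_t^H-B_{t'}^{H'}|&\le\CC\,(1+t')^{\max\HH+\delta}\big(1\wedge|t'-t|^\alpha+|H-H'|\big),\\
|B_t^H-B_{t'}^H-B_t^{H'}+B_{t'}^{H'}|&\le\CC\,(1+t')^{\max\HH+\delta}\big(1\wedge|t'-t|^\alpha\big)|H-H'| .
\end{align*}
\end{theorem}

\begin{proof}
Let $\nu=\max\HH+\delta>c+r$. By \eqref{eq:S}, the variable $G=\sum_{m\ge0}2^{-m(\nu-\alpha)}S([0,2^m])$ has moments of all orders. Choose $m$ with $1+t'\le2^m\le2(1+t')$. Then
\begin{align*}
S([0,2^m])\,|t'-t|^\alpha\le G\,2^{m\nu}\big(2^{-m}|t'-t|\big)^\alpha\le2^\nu G\,(1+t')^\nu\big(1\wedge|t'-t|^\alpha\big).
\end{align*}
Together with \eqref{eq:S}, this proves the second inequality, and the first one when $H=H'$. The second inequality with $t=0$ bounds $|B_{t'}^H-B_{t'}^{H'}|$ by $\CC(1+t')^\nu|H-H'|$, and the triangle inequality completes the proof.
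\end{proof}

\subsection{Increments of the solutions}

\begin{theorem}\label{thm:sol}
Let $p\ge1$. Assume \eqref{eq:drift} and let $Y^H$ solve \eqref{eq:SDE} with $Y_0\in L^p$.
\begin{enumerate}[(i)]
\item There is $\CC\in L^p$ such that almost surely, for all $t'\ge t\ge0$ and $H,H'\in\HH$,
\begin{align*}
|Y_t^H-Y_{t'}^{H'}|\le\CC\,(1+t')^\delta\big(1\wedge|t'-t|^\alpha+|H-H'|\big).
\end{align*}
\item There is a constant $C$ such that for all $t'\ge t\ge0$ and $H,H'\in\HH$,
\begin{align*}
\|Y_t^H-Y_{t'}^{H'}\|_p\le C\big(1\wedge|t'-t|^{\min\HH}+|H-H'|\big).
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Let $S_j=S([j,j+1])$ and $R_s=|b(Y_0)|+\sum_{j\le\lfloor s\rfloor}\theta^{\lfloor s\rfloor-j}S_j$. The constant path $Y_0$ solves the equation of Lemma \ref{lem:ode} with $\tilde f_t=-tb(Y_0)$. That lemma, \eqref{eq:S} and \eqref{eq:drift} therefore give
\begin{align*}
|Y_s^H-Y_0|+|b(Y_s^H)|\le CR_s,\qquad |Y_s^H-Y_s^{H'}|\le CR_s|H-H'| .
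\end{align*}
Consequently,
\begin{align}\label{eq:cases}
|Y_t^H-Y_{t'}^{H'}|\le CR_{t'}|H-H'|+\begin{cases}
C(R_t+R_{t'})&\text{if } t'-t>1,\\[2pt]
C\int_t^{t'}R_s\diff s+|B_{t'}^H-B_t^H|&\text{if } t'-t\le1.
\end{cases}
\end{align}

\paragraph{Proof of $(i)$.}
The variable $G=\sup_j(1+j)^{-\delta}S_j$ has moments of all orders, since $\EE G^m\le C\sum_j(1+j)^{-m\delta}<\infty$ for $m>1/\delta$. We have $R_s\le|b(Y_0)|+CG(1+s)^\delta$ and, for $t'-t\le1$,
\begin{align*}
|B_{t'}^H-B_t^H|\le(S_{\lfloor t\rfloor}+S_{\lfloor t'\rfloor})|t'-t|^\alpha\le2G(1+t')^\delta|t'-t|^\alpha .
\end{align*}
Inserting these bounds in \eqref{eq:cases} proves $(i)$.

\paragraph{Proof of $(ii)$.}
By \eqref{eq:S}, $\sup_s\|R_s\|_p<\infty$. By \eqref{eq:kernel}, \eqref{eq:L2} and Gaussianity, $\|B_{t'}^H-B_t^H\|_p\le C|t'-t|^H$. It remains to take $L^p$ norms in \eqref{eq:cases}.
\end{proof}

\begin{remark}
To recover the statements of \cite{HR} for a given $\varepsilon\in(0,1)$, take $\alpha=(1-\varepsilon)\min\HH$ and $\delta=\varepsilon\min\HH$. Then use $y\le y^{1-\varepsilon}$ and $x^{1-\varepsilon}+y\le2(x+y)^{1-\varepsilon}$ for $x,y\in[0,1]$.

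The growth factor in \cite[Theorem 4.3$(i)$]{HR} is printed as $(1+t)^\varepsilon$. For $t'>t$ it has to be read as $(1+t')^\varepsilon$, as in \cite[Proposition 4.2]{HR}. Otherwise the choice $t=0$ would make the paths of $Y^H$ bounded, which is false for the classical Ornstein--Uhlenbeck process.
\end{remark}

\end{document}
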